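\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainrestatement}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{{\overline{\QQ}}}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ocal}{\mathcal{O}}
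\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\ord}{\operatorname{ord}}

\title{Zariski Dense Orbits That Do Not Propagate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smooth quasiprojective surface with an automorphism such that one integral orbit is Zariski dense, and yet over every finitely generated domain containing the ring of definition the integral points form finitely many grand orbits. This follows from a unit theorem: the integral points of a generic abelian variety with real multiplication, punctured at the origin, are finite modulo units. We also show that over \(\QQ(s,t)\), potential density does not imply strong dense orbit transversality (S-DOT) for smooth projective surfaces. In the other direction, on every variety dominated by a connected algebraic group we prove orbit transversality for birational maps, for finitely generated groups of automorphisms and, in the projective case, for surjective endomorphisms.
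\end{abstract}

\maketitle

\section{Introduction}

The integers of a given nonzero norm in a number field form finitely many orbits under its units. For a real quadratic field, this says that the integer solutions of a Pell equation form finitely many orbits of a single automorphism. Such finiteness is fragile, since it disappears once enough primes are inverted. Pasten and Silverman~\cite{PS} proposed a general principle of \emph{orbit propagation}: a variety with one Zariski dense orbit should acquire many orbits after an extension of scalars. They stated it for smooth projective varieties over number fields, and asked what happens for rational maps and for quasiprojective varieties. We study a very weak form of the principle, over the finitely generated rings and fields of Diophantine geometry:
\begin{quote}
\itshape
If one orbit is Zariski dense, must there be infinitely many grand orbits over some finitely generated extension?
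\end{quote}

All ground rings and ground fields have characteristic zero. Let \(X\) be a scheme of finite type over a domain \(R\), which may be a field, and let \(f\colon X\to X\) be an \(R\)-morphism.

\begin{definition}
Two points \(P,Q\in X(R)\) lie in the same \emph{grand \((f,R)\)-orbit} if \(f^i(P)=f^j(Q)\) for some \(i,j\ge0\). An \emph{\((f,R)\)-transversal} is a set of representatives for the grand \((f,R)\)-orbits.
\end{definition}

\begin{definition}[see \cite{Lu}]
For a variety \(X\) over a field \(K\), the triple \((X,f,K)\) is \emph{strongly dense orbit transversal} (S-DOT) if there is a finite extension \(L/K\) for which all \((f,L)\)-transversals are Zariski dense. Equivalently, each proper closed subset of \(X_L\) is disjoint from some grand \((f,L)\)-orbit.
\end{definition}

Let \(F\) be a totally real field of degree \(g\), with ring of integers \(\Ocal\). Let \(Y\) be a connected component of the Hilbert modular variety over \(\QQ\) that classifies polarized \(g\)-dimensional abelian varieties with an \(\Ocal\)-action and a full level structure of some level at least \(3\); see \cite[Chapters~IX and~X]{vdG}. Its function field \(K\) has transcendence degree \(g\) over \(\QQ\). Let \(A/K\) be the generic fiber of the universal family. Choose a finitely generated ring \(R_0\subset K\) such that \(\Spec(R_0\otimes\QQ)\) is open in \(Y\) and \(A\) extends to an abelian scheme \(\Acal/R_0\) with an \(\Ocal\)-action. The unit group \(\Ocal^\times\) acts on the complement of the zero section,
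\[
\Xcal:=\Acal\smallsetminus 0 .
\]
Our main result answers the question above in the negative.

\begin{theorem}\label{thm:main}
Let \(\Xcal\) be as above.
\begin{enumerate}[\upshape(a)]
\item For every finitely generated domain \(R\supseteq R_0\), the set \(\Xcal(R)\) is a finite union of \(\Ocal^\times\)-orbits.
\item Let \(g=2\), and let \(f\) be multiplication by a unit of infinite order. For some finitely generated \(R_1\) with \(R_0\subseteq R_1\subset\Kbar\), there is a point of \(\Xcal(R_1)\) whose forward orbit is Zariski dense in \(A_\Kbar\). Nevertheless, for every finitely generated domain \(R\supseteq R_0\), every \((f,R)\)-transversal of \(\Xcal\) is finite.
\end{enumerate}
\end{theorem}

Thus no enlargement of the ring, even a transcendental one, produces infinitely many orbits. In particular, the analogue of principle (C1) of~\cite{PS}, the weakest of their statements on grand orbits, fails here. For \(g=1\), part~(a) is Siegel's theorem for a nonisotrivial elliptic curve. For \(g\ge2\), only a subset of codimension \(g\) is removed, and the unit group is infinite.

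Pasten and Silverman also asked whether potential density of rational points is enough to imply S-DOT. This is the question that motivates~\cite{Lu}. Over finitely generated fields the answer is no, even for rational points on smooth projective surfaces.

\begin{theorem}\label{thm:surface}
Let \(K=\QQ(s,t)\), let \(B/K\) be the elliptic curve \(w^2=u^3+u+s\), and let \(X\to B\) be the relatively minimal elliptic surface with generic fiber
\[
y^2=x^3+(u^{11}+su^3+t)^{17}(x-1).
\]
Let \(f\) be the automorphism of \(X\) given by translation by the section \((1,1)\). Then the rational points of \(X\) are potentially dense, but \((X,f,K)\) is not S-DOT.
\end{theorem}

Earlier work goes in the positive direction. Over number fields, and assuming a dense orbit, Pasten and Silverman proved S-DOT for linear maps of \(\PP^n\) and for geometrically simple abelian varieties. Lu~\cite{Lu} proved it for all dominant endomorphisms of \(\PP^n\), having treated abelian varieties in a preprint cited there. See~\cite{GO} for related work on \((\PP^1)^d\). Our third theorem contains both of Lu's results over number fields, and reaches beyond the iterates of a single morphism. It applies to all unirational varieties, to all abelian varieties, and to every variety dominated by a product of these.

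\begin{theorem}\label{thm:positive}
Let \(K\) be a finitely generated field. Let \(X/K\) be a geometrically integral variety that receives, over \(\Kbar\), a dominant rational map from a connected algebraic group. Suppose given one of the following, defined over \(K\):
\begin{enumerate}[\upshape(a)]
\item a finitely generated group \(\Gamma\) of automorphisms of \(X\);
\item a birational map \(f\colon X\dashrightarrow X\);
\item a surjective endomorphism \(f\colon X\to X\), with \(X\) projective.
\end{enumerate}
Then there is a finite extension \(L/K\) such that for every proper closed subset \(V\subsetneq X_L\), some \(P\in X(L)\) has an orbit disjoint from \(V\). Here the orbit is \(\Gamma P\) in \textup{(a)}, a well-defined two-sided orbit \(\{f^j(P)\}_{j\in\ZZ}\) in \textup{(b)}, and the grand \((f,L)\)-orbit in \textup{(c)}.
\end{theorem}

Lu's argument bounds the lengths of cycles modulo powers of a prime whose residue field is larger than \(\FF_p\). We also enlarge the residue field, but we replace cycle lengths by an invariant that is preserved by all \'etale maps at once. This is what allows arbitrary finitely generated groups in~(a).

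\begin{remark}
Theorems~\ref{thm:main}(b) and~\ref{thm:surface} use two transcendental parameters in an essential way. They do not settle the conjecture or the question of Pasten and Silverman as originally posed, over number fields. Also, the surface in Theorem~\ref{thm:main}(b) is not projective, and the map in Theorem~\ref{thm:surface} has no dense orbit. We do not know a projective example with a dense orbit. By Theorem~\ref{thm:positive}, the abelian surface of Theorem~\ref{thm:main}(b) is S-DOT before it is punctured.
\end{remark}

\section{Structure of the proofs}

The main theorem is proved in three steps.
\begin{enumerate}
\item An integral point gives a nowhere vanishing section of an abelian scheme over a complex variety. A section vanishes exactly where its Betti map takes a value in the period lattice.
\item After tensoring with \(\RR\), a section splits into \(g\) components, one for each real place of \(F\). Lemmas~\ref{lem:inject} and~\ref{lem:submersion} show that the Betti map of a \emph{real} combination of sections is a submersion somewhere, provided that no component is zero.
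\item By Dirichlet's unit theorem, each nontorsion \(\Ocal^\times\)-orbit has a representative whose components are of comparable size. A compactness argument shows that if this size is large, then the image of the Betti map contains a large ball, and hence a lattice point.
\end{enumerate}

For \(g=1\), Betti maps are used to locate torsion values in~\cite{CDMZ}. The rank of the Betti map of an actual section is studied in~\cite{ACZ,Gao}. Our proof of Lemma~\ref{lem:submersion} borrows from Andr\'e, Corvaja and Zannier~\cite{ACZ} the device of letting monodromy act on the antiholomorphic variables alone. Passing to real coefficients in order to gain compactness is an idea familiar from Habegger's bounded height theorem~\cite{Hab}.

For Theorem~\ref{thm:surface}, Lemmas~\ref{lem:noncomposite} and~\ref{lem:rankone} show that the Mordell--Weil group of the fibers of \(X\to B\) jumps at only finitely many rational points. For Theorem~\ref{thm:positive}, we attach to a \(p\)-adic point the ring generated by its local coordinates. Lemma~\ref{lem:order} shows that some of these rings do not occur on \(V\).

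\section{Betti maps, heights and local coordinates}

\subsection{Betti maps}\label{sec:betti}

Each component of \(Y(\CC)\) has the form \(\Delta\backslash\HH^g\). Here \(\Delta\subset\SL_2(F)\) is a torsion-free arithmetic group, acting in the standard way on the rational homology \(F^2\) of a fiber. Let \(S\) be a smooth connected complex variety with a dominant morphism to such a component, and let \(\Acal_S\to S\) be the pullback of the universal family. Write \(\widetilde S\) for the universal cover of \(S(\CC)\), \(\pi\) for its deck group, and \(\Lambda\) for the first integral homology group of a fiber. The embeddings \(\sigma_1,\dots,\sigma_g\colon F\to\RR\) give a decomposition into planes
\[
\Lambda_\RR=\Lambda_1\oplus\dots\oplus\Lambda_g .
\]
A dominant morphism of smooth connected varieties has image of finite index on fundamental groups. By Borel's density theorem,
\begin{equation}\label{eq:dense}
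\text{the image of \(\pi\) is Zariski dense in }\prod_{i=1}^g\SL(\Lambda_i\otimes\CC).
\end{equation}
In particular \(\Acal_S\) has no fixed part. By the Lang--N\'eron theorem~\cite{Con}, the \(\Ocal\)-module \(M:=\Acal_S(S)\) is finitely generated.

Over \(\widetilde S\), the relative Lie algebra splits into \(g\) holomorphic line bundles, and \(\Lambda_i\) maps \(\RR\)-isomorphically onto each fiber of the \(i\)th one. Choose a basis of \(\Lambda_i\) and trivialize the line bundle so that this map is
\[
(a,b)\longmapsto a\tau_i(y)+b,\qquad y\in\widetilde S,
\]
with \(\tau_i\colon\widetilde S\to\HH\) holomorphic. Then \((\tau_1,\dots,\tau_g)\) is the period map, so by dominance \(d\tau_1\wedge\dots\wedge d\tau_g\) is not identically zero.

A section \(P\in M\) has a holomorphic logarithm \((z_1,\dots,z_g)\) on \(\widetilde S\). Write
\begin{equation}\label{eq:betti}
z_i=a_i\tau_i+b_i
\end{equation}
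with real-valued \(a_i,b_i\), and put \(\beta_i=(a_i,b_i)\). The real-analytic map \(\beta=(\beta_i)\colon\widetilde S\to\Lambda_\RR\) is a \emph{Betti map} of \(P\). It is unique up to adding an element of \(\Lambda\), and \(P\) vanishes at the image of \(y\) if and only if \(\beta(y)\in\Lambda\). Moreover,
\begin{equation}\label{eq:cocycle}
\beta(\gamma y)=\gamma\beta(y)+c(\gamma)\qquad(\gamma\in\pi)
\end{equation}
for a cocycle \(c\colon\pi\to\Lambda\). The next lemma is a standard companion of Manin's theorem of the kernel.

\begin{lemma}\label{lem:inject}
The \(\Ocal\)-linear map \(P\mapsto[c]\) induces an injection \(M\otimes\RR\to H^1(\pi,\Lambda_\RR)\).
\end{lemma}

\begin{proof}
Since \(\pi\) is finitely generated, it suffices to prove this with \(\QQ\) in place of \(\RR\). Suppose that \(c(\gamma)=v-\gamma v\) with \(v\in\Lambda_\QQ\), and choose \(N\ge1\) with \(Nv\in\Lambda\). Then \(\beta'=N(\beta-v)\) is a Betti map of \(NP\), and \(\beta'(\gamma y)=\gamma\beta'(y)\). For each \(m\ge1\), the map \(\beta'/m\) therefore defines a continuous section of the finite \'etale cover \([m]^{-1}(NP)\to S\). Its image is a connected component of the cover, so this section is algebraic. Hence \(NP\in\bigcap_m mM=0\).
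\end{proof}

Choose sections \(Q_1,\dots,Q_r\) forming an \(F\)-basis of \(M\otimes\QQ\), with Betti maps \(\beta^{(1)},\dots,\beta^{(r)}\). This basis identifies \(M\otimes\RR\) with \((F\otimes\RR)^r\). We write its elements as \(\xi=(\xi_1,\dots,\xi_g)\), where \(\xi_i=(\xi_{ij})_j\in\RR^r\) is the component at \(\sigma_i\). Define \(\beta^\xi\colon\widetilde S\to\Lambda_\RR\) by
\begin{equation}\label{eq:realbetti}
\beta^\xi_i=\sum_{j=1}^r\xi_{ij}\,\beta_i^{(j)} .
\end{equation}
By linearity, \(\beta^\xi\) satisfies \eqref{eq:betti} for some holomorphic functions \(z_i\), and satisfies \eqref{eq:cocycle} for some cocycle \(c=(c_i)\) with values in \(\Lambda_\RR\). By Lemma~\ref{lem:inject}, if \(\xi_i\ne0\) then \(c_i\) is not a coboundary.

If \(\xi\) is the image of a section \(P\), then \(\beta^\xi\) differs from a Betti map of \(P\) by a constant. Indeed, some multiple of \(P\) is an \(\Ocal\)-linear combination of the \(Q_j\), so the same multiple of the difference is a continuous map to \(\Lambda\).

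\begin{lemma}\label{lem:submersion}
If \(\xi_i\ne0\) for every \(i\), then \(\beta^\xi\) is a submersion at some point of \(\widetilde S\).
\end{lemma}

\begin{proof}
Let \(a_i,b_i,z_i,c_i\) be attached to \(\beta^\xi\). The group \(\pi\) acts on \(\Lambda_i\otimes\CC\) by the real affine maps \(\rho_i(\gamma)v=\gamma v+c_i(\gamma)\). Let \(H\) be the Zariski closure of the image of \(\rho=(\rho_i)\) in the product of the \(g\) complex affine groups.

We first claim that \(H\) contains all translations. By \eqref{eq:dense}, \(H\) surjects onto \(\prod_i\SL(\Lambda_i\otimes\CC)\). The kernel \(H_0\) is an invariant linear subspace of \(\bigoplus_i\Lambda_i\otimes\CC\). The summands are irreducible and pairwise nonisomorphic, so \(H_0\) is a sum of some of them. If the \(i\)th summand were missing, then \(H\) would act on \(\Lambda_i\otimes\CC\) through the semisimple group \(H/H_0\), and so would have a fixed point. The real part of that point would show that \(c_i\) is a coboundary. This contradiction proves the claim.

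Differentiating \eqref{eq:betti} gives
\[
\tau_i\,da_i+db_i=dz_i-a_i\,d\tau_i .
\]
The right side is a form of type \((1,0)\). Hence \(\beta^\xi\) is a submersion exactly where \(\bigwedge_i(dz_i-a_i\,d\tau_i)\ne0\). Suppose that this form vanishes identically. For \(y,y'\in\widetilde S\), put
\[
a_i(y,y')=\frac{z_i(y)-\overline{z_i(y')}}{\tau_i(y)-\overline{\tau_i(y')}} .
\]
The denominator never vanishes. This function is holomorphic in \(y\) and antiholomorphic in \(y'\), and \(a_i(y,y)=a_i(y)\). A function of this type that vanishes on the diagonal vanishes everywhere, so
\[
\bigwedge_{i=1}^g\bigl(dz_i(y)-a_i(y,y')\,d\tau_i(y)\bigr)=0\qquad\text{for all }y,y'\in\widetilde S .
\]
Fix a point \(y\) where the \(d\tau_i\) are independent, and evaluate this identity on \(g\) tangent vectors dual to them. We obtain a polynomial \(\Phi\in\CC[T_1,\dots,T_g]\), with leading term \(\pm T_1\cdots T_g\), such that
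\begin{equation}\label{eq:phi}
\Phi\bigl(a_1(y,y'),\dots,a_g(y,y')\bigr)=0\qquad\text{for all }y'\in\widetilde S .
\end{equation}

Consider the affine line
\[
\ell_i(y')=\{(a,b)\in\Lambda_i\otimes\CC\mid a\tau_i(y')+b=z_i(y')\}.
\]
It passes through \(\beta_i^\xi(y')\), and its direction is the kernel of the map from \(\Lambda_i\otimes\CC\) to the Lie algebra at \(y'\). Therefore \(\ell_i(\gamma y')=\rho_i(\gamma)\ell_i(y')\). The number \(a_i(y,y')\) is the first coordinate of the point \(\ell_i(y)\cap\overline{\ell_i(y')}\).

For \(h=(h_i)\in H\), let \(\alpha_i(h)\) be the first coordinate of \(\ell_i(y)\cap h_i\overline{\ell_i(y)}\). The \(\alpha_i\) are regular functions on the open subset of \(H\) where none of these pairs of lines is parallel. This subset contains \(\rho(\pi)\) and all translations. Since \(\rho\) is real, taking \(y'=\gamma y\) in \eqref{eq:phi} shows that \(\Phi(\alpha_1,\dots,\alpha_g)\) vanishes on \(\rho(\pi)\). By density, it vanishes on the translations too. But a translate of \(\overline{\ell_i(y)}\) can meet \(\ell_i(y)\) at any prescribed point, so \((\alpha_1,\dots,\alpha_g)\) maps the translations onto \(\CC^g\). Thus \(\Phi=0\), a contradiction.
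\end{proof}

\subsection{Heights on a surface}\label{sec:heights}

Let \(\Omega\) be a finite extension of \(\Qbar(s,t)\), and let \(T/\Qbar\) be a smooth projective surface with function field \(\Omega\). Measure degrees of divisors on \(T\) with a fixed ample class, and define
\[
h(x_0:\dots:x_m)=-\sum_D\min_i\ord_D(x_i)\deg D,\qquad h(x)=h(1:x),
\]
where \(D\) runs over the prime divisors of \(T\). The implied constants below depend only on these choices.

\begin{lemma}\label{lem:noncomposite}
Let \(b\in\Omega\) and \(r=b^{11}+sb^3+t\). If \(h(b)\) is sufficiently large, then \(\Qbar(r)\) is algebraically closed in \(\Omega\).
\end{lemma}

\begin{proof}
The derivations \(\partial_s,\partial_t\) are fixed rational vector fields on \(T\). So there is a divisor \(D_0\) with the following property: if a form \(\eta_1\,ds+\eta_2\,dt\) has polar divisor at most \(D\), then \(\eta_1\) and \(\eta_2\) have polar divisors at most \(D+D_0\). The polar divisor of \(db=b_s\,ds+b_t\,dt\) is at most twice that of \(b\). For nonconstant \(b\) this gives
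\begin{equation}\label{eq:db}
h(b_s:b_t)\le2h(b)+O(1),\qquad h(1:b^3:b_s:b_t)\le3h(b)+O(1).
\end{equation}
Put \(r'=11b^{10}+3sb^2\). Then \(h(r)=11h(b)+O(1)\) and \(h(r')=10h(b)+O(1)\).

Suppose that \(r\) is nonconstant and that \(\Qbar(r)\) is not algebraically closed in \(\Omega\). Then \(r=\psi\circ\varphi\), where \(\varphi\colon T\dashrightarrow C\) is a dominant map to a smooth projective curve and \(\psi\colon C\to\PP^1\) has degree at least \(2\). Choose a pole \(c_1\) of \(\psi\), another point \(c_2\in C\), and a differential on \(C\) with polar divisor \(c_1+c_2\). Its pullback \(\eta=\eta_1\,ds+\eta_2\,dt\) has at most simple poles, along the components of \(\varphi^*c_1\) and \(\varphi^*c_2\).

Each component of \(\varphi^*c_1\) is a pole of \(b\), \(s\) or \(t\). All fibers of \(\varphi\) have the same degree, so \(\deg\varphi^*c_2=h(r)/\deg\psi\). Therefore
\begin{equation}\label{eq:eta}
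h(\eta_1:\eta_2)\le h(b)+\tfrac12h(r)+O(1)=\tfrac{13}2h(b)+O(1).
\end{equation}
The form \(\eta\) is proportional to \(dr=r'\,db+b^3\,ds+dt\), so
\[
r'\,(\eta_2b_s-\eta_1b_t)=\eta_1-\eta_2b^3 .
\]
If \(\eta_2b_s-\eta_1b_t\neq0\), then \eqref{eq:db} and \eqref{eq:eta} give \(10h(b)\le(\tfrac{13}2+3)h(b)+O(1)\). Otherwise both sides vanish, so \((b_s:b_t)=(\eta_1:\eta_2)=(b^3:1)\), and \eqref{eq:db} gives \(3h(b)\le2h(b)+O(1)\). In both cases \(h(b)\) is bounded.
\end{proof}

\begin{lemma}\label{lem:rankone}
Let \(\Ecal\to\PP^1\) be the relatively minimal elliptic surface over \(\Qbar\) defined by \(y^2=x^3+v^{17}(x-1)\). Its group of sections is infinite cyclic. There is a nonzero \(2\)-form \(\omega\) on \(\Ecal\) such that both \(\omega\) and \(v\omega\) are regular.
\end{lemma}

\begin{proof}
We use the standard theory of elliptic surfaces~\cite{SS}. The equation \(y^2=x^3+v^9x-v^5\) is a minimal model over \(\AA^1\), with discriminant a constant multiple of \(v^{10}(4v^{17}+27)\). The singular fibers are one of type \(\mathrm{II}^*\) at \(0\), one of type \(\mathrm{III}^*\) at \(\infty\), and seventeen of type \(\mathrm I_1\). Hence the Euler number is \(36\), so \(\chi(\Ocal_\Ecal)=3\) and \(h^{1,1}=30\). The canonical bundle is the pullback of \(\Ocal_{\PP^1}(1)\), which gives \(\omega\).

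The fiber of type \(\mathrm{II}^*\) excludes nonzero torsion sections. By the Shioda--Tate formula, the rank is at most \(30-2-8-7=13\). The Galois group of \(\Qbar(v)/\Qbar(v^{17})\) acts on the sections. A nontrivial rational representation of a group of order \(17\) has dimension at least \(16\), so this action is trivial. The rank is therefore that of \(y^2=x^3+v(x-1)\). This is a rational elliptic surface with singular fibers \(\mathrm{II}\), \(\mathrm I_1\) and \(\mathrm{III}^*\), so its rank is \(10-2-7=1\).
\end{proof}

\subsection{The ring generated by local coordinates}\label{sec:order}

Let \(E/\QQ_p\) be a finite unramified extension, with ring of integers \(O\) and residue field \(k\). Let \(U\) be a smooth separated \(O\)-scheme of finite type and relative dimension \(n\ge1\). Let \(E'/E\) be the unramified extension of degree
\[
d=(n+1)^2+1,
\]
with ring of integers \(O'\) and residue field \(k'\).

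For \(a\in U(k)\), let \(D_a\subset U(O')\) be the set of points reducing to \(a\). For \(x\in D_a\), define \(\go(x)\subseteq O'\) to be the image of the evaluation map \(\widehat\Ocal_{U,a}\to O'\). \'Etale coordinates over \(O\) centered at \(a\) identify \(D_a\) with \((pO')^n\). Since every \(O\)-submodule of \(O'\) is closed, in these coordinates
\[
\go(x)=O[x_1,\dots,x_n].
\]
An \(O\)-morphism \(f\) from a neighborhood of \(a\) to \(U\) that is \'etale at \(a\) induces an isomorphism of completed local rings, because \(a\) is \(k\)-rational. Thus
\begin{equation}\label{eq:invariant}
\go(f(x))=\go(x)\qquad\text{for all }x\in D_a .
\end{equation}

\begin{lemma}\label{lem:order}
Let \(V\subset U_{E'}\) be a closed subset of dimension less than \(n\), and let \(a\in U(k)\). There is a nonempty open set \(D\subseteq D_a\) such that \(\go(x)\ne\go(v)\) whenever \(x\in D\) and \(v\in V(E')\cap D_b\) with \(b\in U(k)\).
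\end{lemma}

\begin{proof}
Fix \'etale coordinates at each of the finitely many points of \(U(k)\). Choose a nonconstant polynomial \(\Psi\in E'[T_1,\dots,T_n]\) that vanishes on the image of \(V\) in all these charts. The \(E\)-scheme
\[
W=\{(u,z,w)\in\AA^n\times\mathbb G_m\times\Res_{E'/E}\AA^n\mid\Psi(u+zw)=0\}
\]
is isomorphic to \(\AA^n\times\mathbb G_m\times\Res_{E'/E}\{\Psi=0\}\), so it has dimension \(n+1+d(n-1)\). Let \(\Sigma\) be the Zariski closure of the image of the \(E\)-morphism
\[
W\times\Mat_n\times\AA^n\longrightarrow\Res_{E'/E}\AA^n,\qquad (u,z,w,J,c)\longmapsto Jw+c .
\]
Then
\[
\dim\Sigma\le(n+1)^2+d(n-1)=dn-1 .
\]
So \(\Sigma(E)\) is closed and nowhere dense in \((E')^n\). Choose \(w_0\in(O')^n\) and \(m\ge1\) such that \(w_0+p^m(O')^n\) misses \(\Sigma(E)\), and put
\[
D=p^mw_0+p^{2m}(O')^n\subseteq D_a .
\]

Suppose that \(\go(x)=\go(v)\), with \(x\) and \(v\) as in the statement. Since \(\go(x)\subseteq O+p^mO'\), the coordinates of \(v\) can be written as \(u+p^mw\) with \(u\in O^n\) and \(w\in(O')^n\). In particular \((u,p^m,w)\in W(E)\). The coordinates of \(x\) lie in
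\[
\go(v)=O[p^mw_1,\dots,p^mw_n]\subseteq O+p^m\sum_{j=1}^nOw_j+p^{2m}O' .
\]
Dividing by \(p^m\) and using \(O\cap p^mO'=p^mO\), we find \(J\in\Mat_n(O)\) and \(c\in O^n\) with \(w_0\equiv Jw+c\pmod{p^m}\). Since \(Jw+c\in\Sigma(E)\), this contradicts the choice of \(w_0\) and \(m\).
\end{proof}

\section{Proof of the main theorem}

\begin{mainrestatement}[restated]
For every finitely generated domain \(R\supseteq R_0\), the set \(\Xcal(R)\) is a finite union of \(\Ocal^\times\)-orbits. If \(g=2\) and \(f\) is multiplication by a unit of infinite order, then every \((f,R)\)-transversal is finite, although \(\Xcal(R_1)\) contains a Zariski dense forward orbit for some finitely generated \(R_1\subset\Kbar\).
\end{mainrestatement}

\begin{proof}
Localizing \(R\) only enlarges \(\Xcal(R)\). We may therefore assume that the dominant morphism \(\Spec(R\otimes\QQ)\to Y\) is smooth. Let \(S\) be a connected component of \(\Spec(R\otimes\CC)\). It is smooth and dominates a component of \(Y_\CC\), so Section~\ref{sec:betti} applies. It also dominates \(\Spec R\). Hence \(\Xcal(R)\) embeds \(\Ocal^\times\)-equivariantly in the set of nowhere vanishing sections in \(M=\Acal_S(S)\). We show that these sections form finitely many \(\Ocal^\times\)-orbits.

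Suppose not. Since \(M\) has finite torsion, there are nontorsion nowhere vanishing sections \(P_1,P_2,\dots\) in distinct orbits. Let \(\zeta^{(m)}\in M\otimes\RR\) be the image of \(P_m\), and put
\[
r_{m,i}=\|\zeta^{(m)}_i\|
\]
for the Euclidean norm on \(\RR^r\). The vector \(\zeta^{(m)}_i\) is obtained by applying \(\sigma_i\) to a nonzero element of \(F^r\), so \(r_{m,i}>0\) for all \(i\).

Multiplying \(P_m\) by a unit \(\varepsilon\) multiplies \(r_{m,i}\) by \(|\sigma_i(\varepsilon)|\). By Dirichlet's unit theorem, the vectors \((\log|\sigma_i(\varepsilon)|)_i\) form a lattice in the hyperplane of \(\RR^g\) where the coordinates sum to zero. We may therefore choose each \(P_m\) within its orbit so that
\[
r_{m,i}\le C\,r_{m,j}\qquad\text{for all }i,j,
\]
with \(C\) depending only on \(F\). The \(P_m\) are distinct, and \(M\) maps with finite kernel onto a lattice in \(M\otimes\RR\). Thus \(\max_ir_{m,i}\to\infty\), and so
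\begin{equation}\label{eq:large}
\min_ir_{m,i}\longrightarrow\infty .
\end{equation}

Define \(\xi^{(m)}\in M\otimes\RR\) by \(\xi^{(m)}_i=\zeta^{(m)}_i/r_{m,i}\). After passing to a subsequence, \(\xi^{(m)}\) converges to an element \(\xi\) whose components all have norm \(1\). By Lemma~\ref{lem:submersion}, the map \(\beta^\xi\) is a submersion at some point \(y\in\widetilde S\). By \eqref{eq:realbetti}, the maps \(\beta^{\xi^{(m)}}\) converge to \(\beta^\xi\) in the \(C^1\) topology near \(y\).

Fix a norm on each \(\Lambda_i\), and give \(\Lambda_\RR\) their maximum. Restrict the maps \(\beta^{\xi^{(m)}}\) to a real submanifold of dimension \(2g\) through \(y\) on which \(\beta^\xi\) is a local diffeomorphism. The inverse function theorem gives \(\delta>0\) such that, for all large \(m\), the image of \(\beta^{\xi^{(m)}}\) contains a ball of radius \(\delta\). Now
\[
\beta^{\zeta^{(m)}}_i=r_{m,i}\,\beta^{\xi^{(m)}}_i ,
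\]
and a Betti map of \(P_m\) differs from \(\beta^{\zeta^{(m)}}\) by a constant. Its image therefore contains a ball of radius \(\delta\min_ir_{m,i}\). By \eqref{eq:large}, this ball meets \(\Lambda\) once \(m\) is large. Then \(P_m\) vanishes at a point of \(S\), a contradiction. This proves~(a).

Now let \(g=2\), and let \(f\) be multiplication by a unit \(\varepsilon\) of infinite order. The group generated by \(\varepsilon\) has finite index in \(\Ocal^\times\). By~(a), there are finitely many grand \((f,R)\)-orbits for every \(R\).

It remains to find a dense orbit. The surface \(A_\Kbar\) is simple. Indeed, an elliptic curve in it would give a two-dimensional \(\QQ\)-subspace of \(F^2\) stable under a subgroup of finite index in \(\Delta\). By Zariski density this subspace would be stable under \(\SL_2(F)\), which is impossible.

Choose a nontorsion point \(P\in A(\Kbar)\), which exists by~\cite{FJ}. It lies in \(\Xcal(R_1)\) for some finitely generated \(R_1\subset\Kbar\) containing \(R_0\). Its forward orbit is infinite, because \(\varepsilon^i-\varepsilon^j\) is an isogeny for \(i\ne j\). If the closure of this orbit had dimension one, then some power of \(f\) would preserve an irreducible curve in \(A_\Kbar\) and act on it with infinite order. That curve would have geometric genus at most one. A simple abelian surface contains no such curve, so the orbit of \(P\) is Zariski dense.
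\end{proof}

\section{Proofs of the transversality theorems}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
The generic fiber of \(X\to B\) is the pullback of that of \(\Ecal\to\PP^1\) under \(v=u^{11}+su^3+t\). By Lemma~\ref{lem:rankone}, the section \(\sigma=(1,1)\) has infinite order. Over a finite extension where \(B\) has infinitely many points, the rational points on the sections \(j\sigma\), for \(j\in\ZZ\), are Zariski dense in \(X\).

Let \(L/K\) be any finite extension, and apply Section~\ref{sec:heights} to the compositum \(\Omega=L\Qbar\). Let \(Q\in B(\Omega)\) have finite \(u\)-coordinate \(b\), and put \(r=b^{11}+sb^3+t\). We claim that if \(h(b)\) is large, then every point of \(X_Q(\Omega)\) is the specialization at \(v=r\) of a section of \(\Ecal\).

For large \(h(b)\), the function \(r\) is nonconstant and \(X_Q\) is the elliptic curve \(y^2=x^3+r^{17}(x-1)\). A point \((x,y)\) on it defines a rational map \(\varphi\colon T\dashrightarrow\Ecal\) with \(\varphi^*v=r\). If \(\varphi\) were dominant, then
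\[
r=\varphi^*(v\omega)/\varphi^*\omega
\]
would be a ratio of two nonzero regular \(2\)-forms on \(T\). This would give \(h(r)\le\deg K_T\), which fails for large \(h(b)\). So \(\varphi\) is not dominant, and \(x,y\) are algebraic over \(\Qbar(r)\). By Lemma~\ref{lem:noncomposite} they lie in \(\Qbar(r)\), which proves the claim.

The curve \(B\) has nonconstant \(j\)-invariant. By the Lang--N\'eron theorem in its height form~\cite{Con}, the group \(B(\Omega)\) has only finitely many points of bounded height. Thus the claim applies to all but finitely many \(Q\in B(L)\).

By Lemma~\ref{lem:rankone}, the subgroup \(\ZZ\sigma\) has finite index in the group of sections of \(\Ecal\). Let \(V\subsetneq X_L\) be the union of the fibers over the exceptional points \(Q\), the sections of \(X\) coming from a finite set of coset representatives, and their conjugates over \(L\). For every \(P\in X(L)\), some \(f^j(P)\) with \(j\in\ZZ\) lies in \(V(L)\). Hence \(V\) meets every grand \((f,L)\)-orbit. As \(L\) was arbitrary, \((X,f,K)\) is not S-DOT.
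\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
We may assume that \(n=\dim X\ge1\). After a finite extension of \(K\), we have a connected algebraic group \(G/K\) and a dominant map \(\varphi\colon G\dashrightarrow X\). In case~(a), let \(U\) be the smooth locus of \(X\). In case~(b), let \(U\) be a smooth dense open subset on which \(f\) is an open immersion. In case~(c), let \(U\) be a smooth dense open subset on which \(f\) is \'etale.

Spread these data out over a finitely generated ring \(R\) with fraction field \(K\), keeping the same letters. After localizing \(R\), all the properties just listed hold over \(R\). In case~(a) the group \(\Gamma\) acts on \(U\), since it is finitely generated. In case~(c) the map \(f\) is an endomorphism of the projective \(R\)-scheme \(X\). We may also assume that the fibers of \(U\) are geometrically integral, that \(G\) is a smooth group scheme, and that \(\varphi\) is a smooth morphism \(G'\to U\) on an open subscheme \(G'\subseteq G\) with nonempty fibers. By Cassels' embedding theorem~\cite{Cas}, there are a prime \(p\) and an embedding \(K\hookrightarrow\QQ_p\) that sends \(R\) into \(\ZZ_p\).

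Choose \(a'\in G'(\overline\FF_p)\) and put \(a=\varphi(a')\). In cases~(b) and~(c) we require \(a\) to be periodic, with its whole cycle in \(U\). This is possible by a consequence of Hrushovski's theorem recorded by Amerik \cite[Corollary~2]{Ame}: a separable dominant rational self-map of a variety over a finite field has a Zariski dense set of periodic points whose orbits avoid the indeterminacy and ramification loci. We apply it to the open set \(\varphi(G'_{\FF_p})\). Let \(k\) be a finite field over which \(a'\) is rational, and use the notation of Section~\ref{sec:order}.

We now choose \(L\). The kernel \(G_1\) of \(G(O')\to G(k')\) is a compact \(p\)-adic analytic pro-\(p\) group. It is therefore topologically finitely generated, and its Frattini subgroup is open~\cite{DDMS}. The points algebraic over \(K\) are dense in \(G(O')\), by Hensel's lemma in \'etale coordinates. Hence \(G_1\) is topologically generated by finitely many such points. Let \(L\subset E'\) be the finite extension of \(K\) generated by these points and by one algebraic lift of \(a'\). Then \(G(L)\) is dense in the residue disc of \(a'\). Since \(\varphi\) is smooth, it maps that disc onto \(D_a\). Thus \(X(L)\cap D_a\) is dense in \(D_a\).

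Let \(V\subsetneq X_L\) be closed. In cases~(a) and~(b), apply Lemma~\ref{lem:order} to \(V\cap U\), and choose \(P\in X(L)\) in the resulting open set. The orbit of \(P\) is well defined and stays in \(\bigcup_{b\in U(k)}D_b\). In case~(b) this is because \(f\) permutes the discs over the cycle of \(a\) bijectively. By \eqref{eq:invariant}, every point \(Q\) of the orbit has \(\go(Q)=\go(P)\). Therefore \(Q\notin V\).

In case~(c) we use a bound on entrance times, as in~\cite{Lu}. Put \(N=\#X(k')\), apply Lemma~\ref{lem:order} to \(f^N(V)\cap U\), and choose \(P\in X(L)\) in the resulting open set. Suppose that \(f^i(Q)=f^j(P)\) for some \(Q\in V(L)\). Since \(X\) is projective, \(Q\) has a reduction in \(X(k')\). The reduction of \(f^N(Q)\) is periodic and its orbit meets the cycle of \(a\), so it lies on that cycle. The map \(f\) is \'etale along this cycle, whose points are \(k\)-rational. Hence \eqref{eq:invariant} gives
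\[
\go\bigl(f^N(Q)\bigr)=\go\bigl(f^{N+i}(Q)\bigr)=\go\bigl(f^{N+j}(P)\bigr)=\go(P).
\]
This contradicts the choice of \(P\). So the grand \((f,L)\)-orbit of \(P\) misses \(V\).
\end{proof}

\end{document}
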